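# A short proof of non-convergence to unstable equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Raimond and Tarrès: a sufficiently excited semimartingale perturbation of a flow does not converge to an unstable equilibrium. The proof treats their three cases at once and uses no smooth invariant manifold. It also shows that a $C^1$ vector field suffices. In discrete time it proves the theorem of Brandière and Duflo under its original moment assumptions.

## 1. Introduction

### The theorem

On a filtered probability space satisfying the usual conditions, consider a càdlàg adapted process in $\mathbb R^d$,
$$X_t=X_0+\int_0^tF_s\,ds+M_t+R_t .$$
Here $F$ is progressively measurable, $M$ is a locally square integrable martingale, and $R$ is càdlàg, adapted and of finite variation. Write $Y_{t,s}=Y_s-Y_t$ for increments, and $V_t$ for the total variation of $R$ on $(t,\infty)$. The brackets $[M]$ and $\langle M\rangle$ are summed over coordinates.

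Let $f:\mathbb R^d\to\mathbb R^d$ be $C^1$ near a zero $x^*$, and put $H=Df(x^*)$. Decompose $\mathbb R^d=\mathcal E^+\oplus\mathcal E^-$ according to the eigenvalues of $H$ with positive and with non-positive real part, and write $x=x^++x^-$. We assume that $x^*$ is *unstable*, meaning $\mathcal E^+\neq\{0\}$.

Fix three deterministic functions:

- a measurable $\gamma:[0,\infty)\to[0,\infty)$;
- a non-increasing $\alpha:[0,\infty)\to(0,\infty)$ tending to $0$;
- a non-decreasing $\kappa:[0,1]\to[0,1]$ with $\kappa(0+)=0$.

**Theorem 1.** *Suppose that the following hold almost surely on an event $A$, with random implied constants allowed.*

- **(D)** *$X_t\to x^*$, and $F_s=\gamma_sf(X_s)$ for almost all sufficiently large $s$.*
- **(N)** *$\langle M\rangle_{t,\infty}=O(\alpha_t^2)$ and $V_t=o(\alpha_t)$.*
- **(E)** *$\alpha_t^2=O(\langle M^+\rangle_{t,\infty})$.*
- **(J)** *For some adapted process $E_t=O(\alpha_t^2)$, every $t$ and every stopping time $S>t$,*
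$$\mathbb E\big[|\Delta M^+_S|^21_{S<\infty}\mid\mathcal F_t\big]\le E_t\,\kappa\big(\mathbb P[S<\infty\mid\mathcal F_t]\big).$$

*Then $\mathbb P(A)=0$.*

This contains the main theorem of Raimond and Tarrès [RT, Theorem 2.1.4]. They assume, on an event $\Gamma$, that $F=\gamma f(X)$, that $V_t=o(\alpha_t)$, that (J) holds with $M$ in place of $M^+$, and that
$$\langle M^+\rangle_{t,\infty}=O(\alpha_t^2),\qquad \alpha_t^2-\alpha^2_{\tau(t)}=O(\langle M^+\rangle_{t,\tau(t)}),\qquad \langle M^-\rangle_{t,\tau(t)}=O(\langle M^+\rangle_{t,\tau(t)}).$$
Here $\tau(t)>t$, and the iterates of $\tau$ tend to infinity. Summing the last two relations along $t,\tau(t),\tau^2(t),\dots$ gives (E) and (N). Theorem 1 with $A=\Gamma\cap\{X_t\to x^*\}$ is then their conclusion.

They also assume one of the following, none of which we need.

1. $x^*$ is repulsive, meaning $\mathcal E^-=\{0\}$.
2. $f$ is $C^{1+\nu}$ near $x^*$, $M$ is purely discontinuous, and $\sum_{s\ge t}|\Delta M_s^-|^{1+\nu}=o(\alpha_t)$.
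3. $f$ is $C^2$ near $x^*$, and $\sum_{s\ge t}|\Delta M^-_s|^2=o(\alpha_t)$.

Theorem 1 likewise contains [RT, Theorem 2.1.5], without its hyperbolicity and rate assumptions.

*On the condition $\kappa(0+)=0$.* This is implicit in [RT]. It holds in their examples $\kappa(p)=p^b$, and the last line of the proof of their Lemma 3.1.3 relies on it. Without it the statement is false. Take $d=1$, $f(x)=x$, $X_0=0$ and $R=0$. Let $M$ be a sum of independent symmetric jumps at the integers $n\ge1$, of modulus $1$ with probability $4^{-n}$ and $0$ otherwise. The other hypotheses hold with $\alpha_t^2=\sum_{n>t}4^{-n}$, $E_t=2\alpha_t^2$ and $\kappa(p)=(1+p)/2$, yet $\mathbb P(X\equiv0)\ge2/3$.

### Previous work

In discrete time, the basic results are due to Pemantle [P], Brandière and Duflo [BD], Benaïm [B] and Tarrès [T]. Raimond and Tarrès point out gaps in the proof in [BD], and prove a version with a higher moment assumption. Their paper contains the only proof I know of the continuous-time theorem above.

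Two works treat $C^1$ vector fields under different hypotheses. Benaïm and Faure [BF] need a rescaled noise that asymptotically charges every open set. Qiu, Ma, Milzarek and Zhang [Q] need no excitation, but assume invertible update maps and an initial point with a density. Neither result contains that of [RT].

### What is new

The proof in [RT] first modifies the process on an enlarged probability space. Following [T], it then proves an escape lemma and a separate no-return lemma. Finally it invokes the $C^{1+\nu}$ or $C^2$ centre-stable manifold theorem and controls an Itô remainder case by case. We replace this with two observations.

**One convex inequality replaces escape and no-return.** If a repelled process converges, a certain centred martingale has an almost non-positive limit. That martingale must then be almost zero, which forces the quadratic variation of the noise to be negligible (Lemma 2).

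**The Itô remainder can be avoided.** We evaluate the invariant graph at a moving average of $X^-$, corrected by its drift, instead of at $X^-$ itself. This process is absolutely continuous, so a Lipschitz graph suffices. Such a graph comes from one contraction argument, given in full below.

Several ingredients are classical. Measuring displacement from an invariant manifold is Pemantle's idea. Lévy's zero–one law is also used in [RT]. Lemma 4 is the Lyapunov–Perron construction, and our convex function is a smoothed Huber function. The averaging amounts to subtracting an Ornstein–Uhlenbeck process, a standard device for stochastic PDE [DZ]. Beyond the contraction principle we use only textbook stochastic calculus [JS, Chapter I].

## 2. Conventions

**The norm.** Take $x^*=0$. Choose $\lambda>0$ with $3\lambda$ smaller than the real part of every eigenvalue of $H$ on $\mathcal E^+$. The hypotheses do not depend on the Euclidean norm, so we use
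$$|x|^2=\int_0^\infty\big(\|e^{r(3\lambda-H)}x^+\|^2+\|e^{r(H-\lambda)}x^-\|^2\big)\,dr .$$
Then $\mathcal E^+\perp\mathcal E^-$, and for $r\ge0$,
$$|e^{rH}x^-|\le e^{\lambda r}|x^-|,\qquad |e^{-rH}x^+|\le e^{-3\lambda r}|x^+|,\qquad x^+\cdot Hx^+\ge3\lambda|x^+|^2. \tag{1}$$

**Asymptotics on $A$.** Write $\xi_t=o_A(a_t)$ if $1_A\xi_t/a_t\to0$ in probability as $t\to\infty$. Write $\xi_t=O_A(a_t)$ if this ratio is bounded in probability as $t\to\infty$. A statement holds *with high probability* if the probability that $A$ occurs and the statement fails tends to $0$.

Put $p_t=\mathbb P(A\mid\mathcal F_t)$. By Lévy's theorem, $p_t\to p_\infty$ a.s. and in $L^2$, and $p_\infty>0$ a.s. on $A$. So for $\mathcal F_\infty$-measurable variables $\xi_t$ bounded in $L^2$,
$$\mathbb E[1_A\xi_t]=\mathbb E[p_t\xi_t]+o(1)=\mathbb E\big[1_A\mathbb E[\xi_t\mid\mathcal F_t]\big]+o(1). \tag{2}$$
By uniform integrability, such a family is $o_A(1)$ if and only if $\mathbb E[1_A|\xi_t|]\to0$.

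**Truncation.** Let $L$ be a locally square integrable martingale on $[t,\infty)$ with $L_t=0$. Since $\langle L\rangle$ is predictable, we can define
$$L^{(K)}=\int_t^\cdot1_{\{\langle L\rangle_u\le K\}}\,dL_u .$$
This martingale has $\langle L^{(K)}\rangle_\infty\le K$ and equals $L$ on $\{\langle L\rangle_\infty\le K\}$. Hence $L$ converges a.s. on $\{\langle L\rangle_\infty<\infty\}$. For a family of such martingales indexed by $t$, the inequalities of Doob and Markov give
$$\langle L\rangle_\infty=O_A(a_t)\quad\Longrightarrow\quad\sup_s|L_s|^2+[L]_\infty=O_A(a_t). \tag{3}$$

## 3. A repelled process that converges has negligible noise

Write $(y)_+=\max(y,0)$.

**Lemma 2.** *Assume (N). For each $t$, let $U$ be an adapted process on $[t,\infty)$, possibly depending on $t$, of the form*
$$dU_s=b_s\,ds+dM_s^++dR_s^+.$$
*Suppose that*
$$\limsup_{s\to\infty}|U_s|=o_A(\alpha_t),\qquad\int_t^\infty(-U_s\cdot b_s)_+\,ds=o_A(\alpha_t^2). \tag{4}$$
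*Then $[M^+]_{t,\infty}=o_A(\alpha_t^2)$.*

*Proof.* By exhausting $A$, we may assume that $\limsup_t\langle M\rangle_{t,\infty}/\alpha_t^2<K$ on $A$ for a constant $K$.

Let $\phi(u)=\psi(|u|)$, where $\psi(0)=\psi'(0)=0$ and $\psi''(r)=\min(1,(2-r)_+)$. Then $\phi$ is non-negative, convex and $C^2$, and equals $|u|^2/2$ on the unit ball. Also $|\nabla\phi|\le2$, and $\nabla\phi(u)=\theta(u)u$ with $0\le\theta\le1$.

Put $\hat U=U/\alpha_t$. Itô's formula reads
$$\phi(\hat U_s)=\phi(\hat U_t)+\int_t^s\nabla\phi(\hat U_{u-})\cdot d\hat U_u+Q_s ,$$
where $Q$ collects the second-order and jump terms. By convexity, $Q$ is non-decreasing, with $Q_t=0$. On $\{\sup_s|\hat U_s|\le1\}$ we have $Q_\infty=\frac12[\hat U]_{t,\infty}$.

The martingale part of the integral is
$$L_s=\alpha_t^{-1}\int_t^s\nabla\phi(\hat U_{u-})\cdot dM^+_u,\qquad\text{with}\quad\langle L\rangle_\infty\le4\langle M\rangle_{t,\infty}/\alpha_t^2 .$$
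Apply the formula between $s$ and $s'$, and let $s'\to\infty$. Almost surely on $A$, for all $s\ge t$,
$$0\le\phi(\hat U_s)+Q_\infty-Q_s\le L_s-L_\infty+e_t, \tag{5}$$
where
$$e_t=\frac2{\alpha_t}\Big(\limsup_{s\to\infty}|U_s|+V_t\Big)+\frac1{\alpha_t^2}\int_t^\infty(-U_s\cdot b_s)_+\,ds=o_A(1).$$

Taking $s=t$ gives $L_\infty\le e_t$. The truncation $\tilde L=L^{(4K)}$ equals $L$ with high probability, and $\mathbb E\tilde L_\infty^2\le4K$. Hence $\mathbb E[1_A(\tilde L_\infty)_+]\to0$. The martingale $(p_t\tilde L_s)_{s\ge t}$ has mean zero, so by (2),
$$\mathbb E|p_t\tilde L_\infty|=2\,\mathbb E[p_t(\tilde L_\infty)_+]\longrightarrow0 .$$
By Doob's inequality, $p_t\sup_s|\tilde L_s|\to0$ in probability. Since $p_\infty>0$ on $A$, we get $\sup_s|L_s|=o_A(1)$.

Now (5) shows that $\sup_s\phi(\hat U_s)$ and $Q_\infty$ are both $o_A(1)$. Thus $\hat U$ stays in the unit ball with high probability, and $[\hat U]_{t,\infty}=o_A(1)$. Finally,
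$$[M^+]_{t,\infty}\le2[U]_{t,\infty}+2V_t^2=o_A(\alpha_t^2).\qquad\blacksquare$$

The jump hypothesis serves only to pass from one bracket to the other.

**Lemma 3.** *If (E) and (J) hold and $[M^+]_{t,\infty}=o_A(\alpha_t^2)$, then $\mathbb P(A)=0$.*

*Proof.* Put
$$S=\inf\{s>t:[M^+]_{t,s}>\alpha_t^2\},\qquad q_t=\mathbb E\big[1\wedge\alpha_t^{-2}[M^+]_{t,\infty}\mid\mathcal F_t\big].$$
Then $S>t$ and $\mathbb P[S<\infty\mid\mathcal F_t]\le q_t$. By (2), $q_t=o_A(1)$. Separating the jump at $S$, we have on $A$
$$\mathbb E[\langle M^+\rangle_{t,S}\mid\mathcal F_t]=\mathbb E\big[[M^+]_{t,S}\mid\mathcal F_t\big]\le\alpha_t^2q_t+E_t\,\kappa(q_t)=o_A(\alpha_t^2).$$
Applying (2) to $1\wedge\alpha_t^{-2}\langle M^+\rangle_{t,S}$ gives $\langle M^+\rangle_{t,S}=o_A(\alpha_t^2)$. Since $S=\infty$ with high probability, this contradicts (E) unless $\mathbb P(A)=0$. ∎

These two lemmas do not involve $f$, and they hold for any Euclidean norm if we set $x^+=x$. Taking $U=X$, they show that in this case (D) can be replaced by "$X_t\to0$ and $X_s\cdot F_s\ge0$ for almost all large $s$". This already proves [RT, Theorem 2.1.1].

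## 4. A Lipschitz invariant graph

Write $f(x)=Hx+h(x)$. Let $\operatorname{Lip}(h;\rho)$ denote the Lipschitz constant of $h$ on the ball $\{|x|\le\rho\}$. As $f$ is $C^1$, it tends to $0$ with $\rho$.

Hypothesis (D) involves $f$ only near $0$. We may therefore compose $h$ with the nearest-point projection onto a small ball, and assume that $h$ is globally $\lambda/4$-Lipschitz.

**Lemma 4.** *There is a $\frac12$-Lipschitz map $g:\mathcal E^-\to\mathcal E^+$ with $g(0)=0$ and $\operatorname{Lip}(g;\rho)\to0$ as $\rho\to0$, such that for $a\in\mathcal E^-$ and $y=a+g(a)$,*
$$g\big(a+rf^-(y)\big)=g(a)+rf^+(y)+o(r)\qquad(r\downarrow0). \tag{6}$$

*Proof.* Let $\mathcal B$ be the Banach space of continuous paths $z:[0,\infty)\to\mathbb R^d$ with $\|z\|_{\mathcal B}=\sup_re^{-2\lambda r}|z(r)|<\infty$. By variation of constants and (1), a path $z\in\mathcal B$ solves $\dot z=f(z)$ with $z^-(0)=a$ if and only if
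$$z(r)=e^{rH}a+\int_0^re^{(r-u)H}h^-(z(u))\,du-\int_r^\infty e^{(r-u)H}h^+(z(u))\,du .$$
By (1), each integral defines a $\frac14$-Lipschitz map of $\mathcal B$ into itself. So there is a unique solution $z_a\in\mathcal B$. It satisfies $z_0=0$ and $\|z_a-z_{a'}\|_{\mathcal B}\le2|a-a'|$.

Put $g(a)=z_a^+(0)$. For $|a|,|a'|\le\rho$, the equation at $r=0$ gives
$$|g(a)-g(a')|\le2|a-a'|\int_0^\infty e^{-\lambda u}\operatorname{Lip}(h;2\rho e^{2\lambda u})\,du .$$
The integral is at most $\frac14$, and it tends to $0$ with $\rho$ by dominated convergence.

A forward time shift of $z_a$ is again a solution in $\mathcal B$. By uniqueness, $z_a^+(r)=g(z_a^-(r))$. Since $z_a(r)=y+rf(y)+o(r)$ and $g$ is Lipschitz, (6) follows. ∎

## 5. Proof of Theorem 1

By Lemma 3, it suffices to prove the following.

**Proposition 5.** *(D) and (N) imply $[M^+]_{t,\infty}=o_A(\alpha_t^2)$.*

*Proof.* We may assume that $\gamma$ is locally bounded. Indeed, choose constants $k_n$ with
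$$\mathbb P\Big(\int_n^{n+1}|F_s|1_{\{\gamma_s>k_n\}}\,ds>2^{-n}\alpha_{n+1}\Big)\le2^{-n}.$$
On the set $\{s:\gamma_s>k_{\lfloor s\rfloor}\}$, move the drift into $R$ and replace $F$ and $\gamma$ by $0$. This preserves (D), and it preserves (N) by the Borel–Cantelli lemma.

**Step 1: smoothing $X^-$.** Fix $t$. For $s\ge t$, put $Y_s=M^-_{t,s}+R^-_{t,s}$ and
$$W_s=Y_s-\int_t^s\gamma_ue^{-\int_u^s\gamma_v\,dv}\,Y_u\,du .$$
Then $W_t=0$ and $dW=dY-\gamma W\,ds$. Hence $Z=X^--W$ is locally absolutely continuous, with $\dot Z=F^-+\gamma W$. We claim that
$$w_t:=\sup_{s\ge t}|W_s|=O_A(\alpha_t),\qquad\int_t^\infty\gamma_s|W_s|^2ds=O_A(\alpha_t^2). \tag{7}$$

The first bound follows from $w_t\le2\sup_s|Y_s|$, (N) and (3). For the second, integration by parts gives
$$|W_s|^2+2\int_t^s\gamma_u|W_u|^2du=2\int_t^sW_{u-}\cdot dM^-_u+2\int_t^sW_{u-}\cdot dR^-_u+[Y]_{t,s}.$$
On the right, the first integral has predictable bracket at most $w_t^2\langle M\rangle_{t,\infty}$. The second is at most $w_tV_t$. The last term is at most $2[M]_{t,\infty}+2V_t^2$. By (N) and (3), all three terms are $O_A(\alpha_t^2)$ uniformly in $s$, which proves (7).

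**Step 2: applying Lemma 2.** Put
$$U=X^+-g(Z),\qquad y=Z+g(Z),\qquad\text{so that}\quad X-y=U+W .$$
The process $g(Z)$ is adapted and locally absolutely continuous. So $U$ has the form required in Lemma 2, with
$$b=F^+-\frac d{ds}g(Z).$$
It remains to check (4).

For $s\ge t$, the points $X_s,Z_s,y_s$ lie in the open ball of radius
$$\rho_t=\alpha_t+2\sup_{s\ge t}|X_s|+2w_t=o_A(1).$$
Hence $\ell_t:=\operatorname{Lip}(g;\rho_t)+\operatorname{Lip}(h;\rho_t)=o_A(1)$. Since $X_s\to0$ on $A$,
$$\limsup_{s\to\infty}|U_s|\le\ell_tw_t=o_A(\alpha_t).$$
This is the first half of (4).

With high probability, $F=\gamma f(X)$ almost everywhere on $[t,\infty)$. On that event, compare $g(Z_{s+r})$ with $g(Z_s+r\gamma_sf^-(y_s))$ as $r\downarrow0$. By (6), for almost every $s\ge t$,
$$\Big|\frac d{ds}g(Z)-\gamma f^+(y)\Big|\le\ell_t\,|\dot Z-\gamma f^-(y)|=\ell_t\gamma\,|f^-(X)-f^-(y)+W| .$$
Also $f^+(X)-f^+(y)=HU+h^+(X)-h^+(y)$. As $f$ is Lipschitz and $X-y=U+W$, these two relations give
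$$|b-\gamma HU|\le C\ell_t\gamma\,(|U|+|W|)$$
for a deterministic constant $C$.

With high probability $2C\ell_t\le3\lambda$, and then by (1),
$$U\cdot b\ge\gamma\big((3\lambda-2C\ell_t)|U|^2-C\ell_t|W|^2\big)\ge-C\ell_t\gamma|W|^2 .$$
Integrating and using (7) gives the second half of (4). Lemma 2 now proves the proposition, and with it Theorem 1. ∎

## 6. Complements

### Discrete time

Let $f$ and $x^*$ be as in Section 1. Consider adapted sequences satisfying
$$X_{n+1}-X_n=\gamma_{n+1}f(X_n)+c_{n+1}(\varepsilon_{n+1}+r_{n+1}),$$
with $\mathbb E[\varepsilon_{n}\mid\mathcal F_{n-1}]=0$ and $\mathbb E[|\varepsilon_{n}|^2\mid\mathcal F_{n-1}]<\infty$. The numbers $\gamma_n,c_n\ge0$ are deterministic, and $\alpha_t^2:=\sum_{n>t}c_n^2\in(0,\infty)$ for all $t$.

**Corollary 6.** *Suppose that $x^*$ is repulsive or that $\sum_{n>t}\gamma_n^2=O(\alpha_t)$. Suppose that, a.s. on an event $A$, we have $X_n\to x^*$, $\sum_n|r_n|^2<\infty$ and*
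$$\limsup_n\mathbb E[|\varepsilon_n|^2\mid\mathcal F_{n-1}]<\infty,\qquad\liminf_n\mathbb E[|\varepsilon_n^+|\mid\mathcal F_{n-1}]>0. \tag{8}$$
*Then $\mathbb P(A)=0$.*

The conditions (8) are those of [BD, Théorème 1], where $\gamma_n=O(c_n)$ and $Df$ is Lipschitz. That theorem therefore holds with its original moment assumptions. Raimond and Tarrès note that their results do not recover it.

Corollary 6 also contains [RT, Theorems 2.2.4 and 2.2.5]. Those theorems bound a conditional moment of order $a>2$ from above and the conditional second moment of $\varepsilon_n^+$ from below. This implies (8) by Hölder's inequality.

*Proof.* For $s\in[n,n+1)$, put $\mathcal F_s=\mathcal F_n$ and
$$F_s=\gamma_{n+1}f(X_n),\quad X_s=X_n+(s-n)F_s,\quad M_s=\sum_{k=1}^nc_k\varepsilon_k,\quad R_s=\sum_{k=1}^nc_kr_k .$$
Then (N) holds by (8) and the Cauchy–Schwarz inequality. On $A$, both $M$ and $R$ converge, so $F_s\to0$ and $X_s\to x^*=0$.

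If $x^*$ is repulsive, then $X_s\cdot F_s\ge\gamma_{n+1}X_n\cdot f(X_n)\ge0$ eventually on $A$. So Lemma 2 applies with $U=X$.

In the other case, let $\tilde f$ be the Lipschitz modification of $f$ from Section 4. On $A$ we have $F_s-\gamma_{n+1}\tilde f(X_s)=o(\gamma_{n+1}^2)$. Moving this difference into $R$ preserves (N), so Proposition 5 applies.

In both cases $[M^+]_{t,\infty}=o_A(\alpha_t^2)$. By exhausting $A$, assume that the upper limit in (8) is less than a constant $K$. Put
$$\eta_n=|\varepsilon_n^+|\,1_{\{\mathbb E[|\varepsilon_n|^2\mid\mathcal F_{n-1}]\le K\}},\qquad\xi_t=\alpha_t^{-2}\sum_{n>t}c_n^2\eta_n .$$
Both families are bounded in $L^2$, and $\xi_t^2\le[M^+]_{t,\infty}/\alpha_t^2$ by Jensen's inequality. Hence $\mathbb E[1_A\xi_t]\to0$. This quantity is a weighted average of the numbers $\mathbb E[1_A\eta_n]$ with $n>t$. By (2) and Fatou's lemma,
$$0=\liminf_n\mathbb E[1_A\eta_n]\ge\mathbb E\Big[1_A\liminf_n\mathbb E[|\varepsilon_n^+|\mid\mathcal F_{n-1}]\Big].$$
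By (8), $\mathbb P(A)=0$. ∎

### The regularity assumption

In Theorem 1, "$C^1$" cannot be weakened to "locally Lipschitz and differentiable at $x^*$". The field
$$f(x,y)=\big(x-2\operatorname{sgn}(x)\min(|x|,y^2),\,-y/4\big)$$
has these properties, with $Df(0)=\operatorname{diag}(1,-\frac14)$. Take $\gamma=1$, $R=0$, $\alpha_t=e^{-t}$, $X_0=(0,y_0)$ and $M_t=(\int_0^te^{-s}dB_s,0)$, where $B$ is a Brownian motion. Then (N), (E) and (J) hold.

For large $y_0$, the event $\{|B_t|\le y_0^2e^{t/2}\text{ for all }t\}$ has positive probability. On it, $X_t=(e^{-t}B_t,\,y_0e^{-t/4})\to0$.
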